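\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\MC}[1]{\mathfrak{L}^{#1,p}_{a-par}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Weighted $L^2$ Strichartz estimates]
{A short proof of the weighted $L^2$ Strichartz estimates
for Schr\"odinger equations with radial data}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Koh and Seo on homogeneous and
inhomogeneous Strichartz estimates for $i\partial_tu+(-\Delta)^{a/2}u=F$,
$a>1$, with radial data and time-dependent weights of Morrey-Campanato type.
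The whole range of exponents is covered, including the version for data in
Sobolev spaces. The main point is that the estimate at frequency $\lambda$
improves by a power away from $|x|\sim1/\lambda$, so that the frequencies can be
summed by the Cauchy-Schwarz inequality. Apart from the decay of the Fourier
transform of the sphere, the proof rests on Plancherel's theorem and the three
lines theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$ and $a>1$. The subject of this note is the Cauchy problem
\begin{equation}\label{sch}
\begin{cases}
i\partial_tu+(-\Delta)^{a/2}u=F(x,t),\\
u(x,0)=f(x),
\end{cases}
\end{equation}
on $\R^{n+1}$, where $(-\Delta)^{a/2}$ is the Fourier multiplier with symbol
$|\xi|^a$. Besides the usual Schr\"odinger equation, this family contains the
equations of fractional quantum mechanics \cite{L} and those with higher-order
dispersion. With $U(t)=e^{it(-\Delta)^{a/2}}$, the solution is
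\begin{equation}\label{sol}
u(\cdot,t)=U(t)f-i\int_0^tU(t-s)F(\cdot,s)\,ds.
\end{equation}
Space-time Lebesgue norms of \eqref{sol} were estimated for $a=2$ by Strichartz
\cite{Str}, and the endpoint mixed norms by Keel and Tao \cite{KT}. For radial
data more exponents are available; see Guo and Wang \cite{GW}.

\subsection{Weighted estimates}
A potential $V(x,t)$ is conveniently treated by estimating \eqref{sol} in
$L^2(w)=L^2(w\,dxdt)$ with $w=|V|$. For weights independent of time, such
estimates go back to Kato and Yajima \cite{KY} for powers of $|x|$, and to Ruiz
and Vega \cite{RV} for Morrey-Campanato weights. For time-dependent weights
$w\geq0$, the class $\MC{\beta}$ that respects the scaling of \eqref{sch} has the
norm
$$
\|w\|_{\MC{\beta}}=\sup_{R>0}\,\sup_{Q,I}\,R^\beta
\bigg(\frac1{R^{n+a}}\int_{Q\times I}w(x,t)^p\,dxdt\bigg)^{1/p}.
$$
Here $\beta>0$, $1\leq p\leq(n+a)/\beta$, and the inner supremum is over cubes
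$Q\subset\R^n$ of side $R$ and intervals $I$ of length $R^a$.

Barcel\'o, Bennett, Carbery, Ruiz and Vilela \cite{BBCRV} studied this class for
$a=2$. Koh and Seo treated large $a$ and a smaller class in \cite{KoS1}, and then
proved the following result (\cite{KoS2}, Theorem 1.1 and Remark 1.3).

\begin{thm}[Koh and Seo]\label{main}
Let $n\geq2$ and $a>1$, and let $f$ and $F$ be radial in $x$.
If $a/(a-1)<p\leq(n+a)/a$ and $w\in\MC{a}$, then
\begin{equation}\label{hom}
\|U(t)f\|_{L^2(w)}\leq C\|w\|_{\MC{a}}^{1/2}\|f\|_{L^2}
\end{equation}
and
\begin{equation}\label{inh}
\bigg\|\int_0^tU(t-s)F(\cdot,s)\,ds\bigg\|_{L^2(w)}
\leq C\|w\|_{\MC{a}}\|F\|_{L^2(w^{-1})}.
\end{equation}
More generally, let $\gamma\in\R$ and $\beta=a+2\gamma$. If
\begin{equation}\label{range}
\beta>1+a/p\quad\text{and}\quad 1<p\leq(n+a)/\beta,
\end{equation}
then for $w\in\MC{\beta}$
\begin{equation}\label{sob}
\|U(t)f\|_{L^2(w)}\leq C\|w\|_{\MC{\beta}}^{1/2}\|f\|_{\dot H^\gamma}.
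\end{equation}
\end{thm}

When $\beta=a$, condition \eqref{range} reads $a/(a-1)<p\leq(n+a)/a$, so
\eqref{hom} is the case $\gamma=0$ of \eqref{sob}.

The proof in \cite{KoS2} first replaces $w$ by a maximal function which is an
$A_2$ weight in $x$, in order to apply the weighted Littlewood-Paley theorem.
Each frequency is then decomposed in space and in time, and the pieces are
estimated with a two-term expansion of Bessel functions, van der Corput's lemma
and bilinear real interpolation. The inhomogeneous estimate also requires the
Christ-Kiselev lemma \cite{CK}. In a later paper \cite{KoS3}, Koh and Seo removed
the radial assumption for $a>2$ and $p>(n+2a-2)/(2a-2)$, which is the range of
\eqref{hom} and \eqref{inh} if $n=2$ and a smaller one if $n\geq3$. That paper,
like the work \cite{KLSS} on the Klein-Gordon equation, again rests on weighted
Littlewood-Paley theory and bilinear interpolation.

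Our purpose is to prove all of Theorem \ref{main} without these tools. The three
estimates will be read off from one inequality, \eqref{sum} below.

\begin{rem}
The weight need not be radial. The proof uses the Morrey-Campanato condition only
for cubes $Q$ centered at the origin, so the theorem remains true with the smaller
norm obtained by restricting the supremum to those cubes.
\end{rem}

\subsection{Applications}
Theorem \ref{main} was applied in \cite{KoS2} to the perturbed problem
\begin{equation}\label{pot}
\begin{cases}
i\partial_tu+(-\Delta)^{a/2}u+V(x,t)u=F(x,t),\\
u(x,0)=f(x).
\end{cases}
\end{equation}
We recall the result, with solutions understood in the sense of Duhamel's formula.

\begin{thm}[Koh and Seo]\label{wp}
Let $n\geq2$, $a>1$ and $a/(a-1)<p\leq(n+a)/a$. Let $V$, $f\in L^2$ and
$F\in L^2(|V|^{-1})$ be radial in $x$, and suppose that $\mu=\|V\|_{\MC{a}}$ is
sufficiently small. Then \eqref{pot} has exactly one radial solution
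$u\in L^2(|V|)$. It lies in $C_tL^2_x$, and
\begin{equation}\label{wpest}
\|u\|_{L^2(|V|)}\leq C\mu^{1/2}N,\qquad \sup_t\|u(\cdot,t)\|_{L^2}\leq CN,
\end{equation}
where $N=\|f\|_{L^2}+\mu^{1/2}\|F\|_{L^2(|V|^{-1})}$.
\end{thm}

\subsection{Main ideas}
From \cite{KoS2,KoS3} we keep the reduction to a bilinear form at frequency one,
and the idea of interpolating between an estimate that does not involve $w$ and
one that involves $w^p$. The proof is shortened by the following two observations.

\smallskip

\noindent\textit{Summation of frequencies in physical space.}
The inequalities in \eqref{range} that bound $p$ from below are strict. We use
this room to prove the estimate at frequency $2^k$ with the larger weight
$w\max(2^k|x|,(2^k|x|)^{-1})^{\delta}$ for some $\delta>0$. Different frequencies
then see essentially different annuli, and they can be added up with no regularity
assumption on $w$. This replaces the maximal functions and the weighted
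Littlewood-Paley theorem.

\smallskip

\noindent\textit{Factorization of the kernel.}
For radial functions, the kernel at frequency one between two points $x$ and $y$
is a convolution in time, $\kappa_x*\kappa_y$. The estimate involving $w^p$ holds
even with $|\kappa_x|*|\kappa_y|$ in its place. It is an instance of Schur's test
that treats $x$ and $y$ separately and needs only $L^2$ bounds for $\kappa_x$.
Thus we never compare $|x|$ with $|y|$, we need no pointwise dispersive estimate,
and the restriction $s<t$ can be dropped.

\smallskip

The other estimate in the interpolation is a frequency-localized form of the
classical smoothing estimate with the weight $|x|^{-b}$ (see \cite{KY,BK,V}).
We prove it in the usual way, by a Fourier transform in time as in Kenig, Ponce
and Vega \cite{KPV}. The resulting principal value is controlled by the regularity
of the spectral density, as in the limiting absorption principle \cite{A}.

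Section \ref{sec2} contains two standard lemmas. Section \ref{sec3} derives
Theorem \ref{main} from the frequency-localized estimate, which is proved in
Section \ref{sec4}. Section \ref{sec5} recalls how Theorem \ref{wp} follows.

\smallskip

We write $X\lesssim Y$ for $X\leq CY$, where $C$ depends only on $n,a,p,\beta$.
We put $\jb{x}=1+|x|$ and $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and we
denote by $\D$ the space of bounded measurable functions on $\R^{n+1}$ with
compact support. Functions in $L^2(v^{-1})$ are required to vanish almost
everywhere on $\{v=0\}$.

\section{Preliminary lemmas}\label{sec2}

Let $\sigma$ be the rotation-invariant probability measure on $S^{n-1}$. The
function $\phi(x)=\int e^{ix\cdot\omega}d\sigma(\omega)$ is real and radial, and
\begin{equation}\label{decay}
|\phi(x)|+|\nabla\phi(x)|\lesssim\jb{x}^{-(n-1)/2}.
\end{equation}
This is the standard decay of the Fourier transform of a smooth density on the
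sphere (\cite{St}, Chapter VIII, \S3), applied to $d\sigma$ and $\omega_jd\sigma$.

The first lemma is the interpolation theorem of Stein and Weiss \cite{SW}, in the
form we need.

\begin{lem}\label{interp}
Let $B$ be a sesquilinear form on $\D$ with
$|B(F,G)|\leq M\|F\|_{L^1}\|G\|_{L^1}$ for some $M<\infty$. Let $v_0,v_1\geq0$ be
measurable and finite almost everywhere, and suppose that
$$
|B(F,G)|\leq A_j\|F\|_{L^2(v_j^{-1})}\|G\|_{L^2(v_j^{-1})},\qquad j=0,1.
$$
Then for $0<\theta<1$ the same inequality holds with the weight
$v=v_0^{1-\theta}v_1^\theta$ and the constant $A_0^{1-\theta}A_1^\theta$.
\end{lem}

\begin{proof}
Let $F,G\in\D\cap L^2(v^{-1})$. By the $L^1$ continuity of $B$, we may assume that
they vanish outside a set on which $v_0$ and $v_1$ are bounded above and away from
zero. Put $F_z=F\,(v_1/v_0)^{(z-\theta)/2}$ and define $G_z$ likewise. The function
$z\mapsto B(F_z,G_{\bar z})$ is entire and bounded on
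$0\leq\operatorname{Re}z\leq1$. On the line $\operatorname{Re}z=j$ we have
$|F_z|^2/v_j=|F|^2/v$ and $|G_{\bar z}|^2/v_j=|G|^2/v$. Now apply the three lines
theorem at $z=\theta$.
\end{proof}

The second lemma says that cutting a convolution kernel at $t=0$ costs a logarithm.

\begin{lem}\label{cut}
Let $m\in C^\infty(\R)$ be supported in a bounded interval $J$, with $|m|\leq A$
and $|m'|\leq AL$ for some $L\geq1$. If $\widehat K=m$ and
$K^+=K\mathbf{1}_{(0,\infty)}$, then
$$
\|K^+*g\|_{L^2(\R)}\leq C_JA(1+\log L)\|g\|_{L^2(\R)}.
$$
\end{lem}

\begin{proof}
Since $\int_0^\infty e^{ith}dt=\pi\delta_0(h)+i\,\mathrm{p.v.}\,h^{-1}$ as
distributions,
$$
\widehat{K^+}(\tau)=\frac{m(\tau)}2
+\frac{i}{2\pi}\int_0^\infty\frac{m(\tau+h)-m(\tau-h)}{h}\,dh.
$$
The ranges $h<1/L$, $1/L\leq h\leq1$ and $h>1$ contribute at most $2A$, $2A\log L$
and $A|J|$ to the integral. The lemma follows from Plancherel's theorem.
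\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

Fix $\beta$ and $p$ satisfying \eqref{range}, and write $\|w\|$ for
$\|w\|_{\MC{\beta}}$. Choose a real $\psi\in C_c^\infty((1/2,2))$ with
$\sum_{k\in\Z}\psi(2^{-k}\rho)^2=1$ for $\rho>0$, and let $P_k$ be the Fourier
multiplier with symbol $\psi(2^{-k}|\xi|)$. Let $\Pi$ be the orthogonal projection
of $L^2(\R^n)$ onto the radial functions. It commutes with $P_k$ and $U(t)$.
For $F,G\in\D$, not necessarily radial, define
$$
B_k(F,G)=\iint_{s<t}\big(U(t-s)P_k^2\,\Pi F(\cdot,s),\,G(\cdot,t)\big)_{L^2_x}\,dsdt.
$$

\begin{prop}\label{loc}
There is $\delta=\delta(a,p,\beta)>0$ such that, with
$\eta_k(x)=\min(2^k|x|,(2^k|x|)^{-1})^\delta$,
\begin{equation}\label{locest}
|B_k(F,G)|\lesssim2^{k(\beta-a)}\|w\|\,
\|F\|_{L^2(\eta_kw^{-1})}\|G\|_{L^2(\eta_kw^{-1})}
\end{equation}
for all $k\in\Z$, $w\in\MC{\beta}$ and $F,G\in\D$.
\end{prop}

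We postpone the proof to Section \ref{sec4}. Since $\sum_k\eta_k(x)\lesssim1$, the
proposition and the Cauchy-Schwarz inequality in $k$ give
\begin{equation}\label{sum}
\sum_{k\in\Z}2^{k(a-\beta)}|B_k(F,G)|
\lesssim\|w\|\,\|F\|_{L^2(w^{-1})}\|G\|_{L^2(w^{-1})}.
\end{equation}
Recall also that $\|u\|_{L^2(w)}$ is the supremum of $|\iint u\overline G\,dxdt|$
over all $G\in\D$ with $\|G\|_{L^2(w^{-1})}\leq1$.

\smallskip

\noindent\textit{The homogeneous estimates.}
For $G\in\D$ put $g=\Pi\int U(-t)G(\cdot,t)\,dt$. Expanding the square and
separating $s<t$ from $s>t$, we find $\|P_kg\|_{L^2}^2=2\operatorname{Re}B_k(G,G)$.
As $a-\beta=-2\gamma$, Plancherel's theorem and \eqref{sum} yield
\begin{equation}\label{dual}
\|g\|_{\dot H^{-\gamma}}^2\lesssim\sum_k2^{-2k\gamma}\|P_kg\|_{L^2}^2
\lesssim\|w\|\,\|G\|_{L^2(w^{-1})}^2.
\end{equation}
If $f\in L^2\cap\dot H^\gamma$ is radial, then
$\iint U(t)f\,\overline G\,dxdt=(f,g)_{L^2}$. So \eqref{dual} gives \eqref{sob} for
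such $f$, and by density for all radial $f\in\dot H^\gamma$. This includes
\eqref{hom}.

\smallskip

\noindent\textit{The inhomogeneous estimate.}
Now let $\beta=a$. Suppose first that $F\in\D$ is radial, and let
$TF=\int_0^tU(t-s)F(\cdot,s)\,ds$. Let $G\in\D$, and denote restriction to
$\pm t>0$ by the subscript $\pm$. Since $\Pi F=F$ and $\sum_kP_k^2$ converges
strongly to the identity on $L^2$, dominated convergence gives
$$
\iint TF\,\overline G\,dxdt
=\sum_k\Big(B_k(F_+,G_+)-\overline{B_k(G_-,F_-)}\Big).
$$
Hence \eqref{inh} follows from \eqref{sum}.

To remove the assumption $F\in\D$, apply \eqref{dual} to the restriction of $F$ to
the times between $0$ and $t$. This gives
\begin{equation}\label{energy}
\sup_t\|TF(\cdot,t)\|_{L^2}\lesssim\|w\|^{1/2}\|F\|_{L^2(w^{-1})}.
\end{equation}
A general radial $F\in L^2(w^{-1})$ is the limit of its restrictions $F_j\in\D$ to
the sets $\{|x|+|t|+|F|\leq j\}$, and these are radial. By \eqref{energy}, $TF_j$
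converges in $L^2_x$ uniformly in $t$. The limit defines $TF\in C_tL^2_x$, which is
the usual integral whenever $F\in L^1_{t,\mathrm{loc}}L^2_x$. Both \eqref{energy}
and, by Fatou's lemma, \eqref{inh} pass to the limit. \qed

\section{Proof of Proposition \ref{loc}}\label{sec4}

For $\lambda=2^k$ write $F^\lambda(x,t)=F(x/\lambda,t/\lambda^a)$. Then
$B_k(F,G)=\lambda^{-n-2a}B_0(F^\lambda,G^\lambda)$, while
$$
\|w^\lambda\|=\lambda^\beta\|w\|,\qquad
\|F^\lambda\|_{L^2(\eta_0/w^\lambda)}^2=\lambda^{n+a}\|F\|_{L^2(\eta_k/w)}^2.
$$
It is therefore enough to treat $k=0$.

The condition $\beta>1+a/p$ is the same as $p-1<\beta p-a-1$. So we can fix $b$
and $c$ with
\begin{equation}\label{bc}
1<b<2,\qquad b(p-1)<c<\beta p-a-1.
\end{equation}
Put $v_0=|x|^{-b}$ and $v_1=\jb{x}^cw^p$. We shall prove that
\begin{align}
|B_0(F,G)|&\lesssim\|F\|_{L^2(v_0^{-1})}\|G\|_{L^2(v_0^{-1})},\label{e0}\\
|B_0(F,G)|&\lesssim\|w\|^p\|F\|_{L^2(v_1^{-1})}\|G\|_{L^2(v_1^{-1})}.\label{e1}
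\end{align}
The kernel of $B_0$, computed below, is bounded. Lemma \ref{interp} with
$\theta=1/p$ then gives the same inequality with the constant $C\|w\|$ and a weight
$v$ satisfying
$$
v^{-1}=|x|^{b(p-1)/p}\jb{x}^{-c/p}w^{-1}\leq\eta_0w^{-1},
\qquad\delta=\tfrac1p\min\{b(p-1),\,c-b(p-1)\}>0.
$$
This is \eqref{locest} for $k=0$.

\subsection{The kernel}
We have $\widehat{\Pi f}(\xi)=\int\phi(|\xi|y)f(y)\,dy$. Fourier inversion in polar
coordinates, followed by the substitution $\tau=|\xi|^a$, gives
$$
U(t)P_0^2\,\Pi f(x)=\int_{\R^n}K_{x,y}(t)f(y)\,dy,\qquad
K_{x,y}(t)=\frac1{2\pi}\int_\R e^{it\tau}m_x(\tau)m_y(\tau)\,d\tau,
$$
where
$$
m_x(\tau)=C_{n,a}\,\tau^{\frac{n-a}{2a}}\psi(\tau^{1/a})\,\phi(\tau^{1/a}x)
$$
for $\tau>0$, with $C_{n,a}>0$, and $m_x(\tau)=0$ for $\tau\leq0$. Thus
\begin{equation}\label{form}
B_0(F,G)=\iint_{\R^n\times\R^n}\iint_{s<t}
K_{x,y}(t-s)F(y,s)\overline{G(x,t)}\,dsdt\,dxdy.
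\end{equation}
The function $m_x$ is real, smooth and supported in $[2^{-a},2^a]$, and by
\eqref{decay}
\begin{equation}\label{symb}
|m_x(\tau)|+\jb{x}^{-1}|m_x'(\tau)|\lesssim\jb{x}^{-(n-1)/2}.
\end{equation}
In particular $|K_{x,y}(t)|\lesssim1$.

\subsection{Proof of \eqref{e0}}
By \eqref{symb}, Lemma \ref{cut} applies to $m=m_xm_y$ with $L=\jb{x}\jb{y}$ and
$A=CL^{-(n-1)/2}$. Let $\varepsilon=(b-1)/4$. Using
$1+\log L\lesssim L^\varepsilon$ in \eqref{form} for each fixed $x$ and $y$, we get
$$
|B_0(F,G)|\lesssim
\int\jb{y}^{\varepsilon-\frac{n-1}2}\|F(y,\cdot)\|_{L^2(\R)}\,dy
\int\jb{x}^{\varepsilon-\frac{n-1}2}\|G(x,\cdot)\|_{L^2(\R)}\,dx.
$$
Since $1+2\varepsilon<b<n$, the integral
$\int_{\R^n}|x|^{-b}\jb{x}^{2\varepsilon+1-n}dx$ is finite. The Cauchy-Schwarz
inequality now gives \eqref{e0}.

\subsection{Proof of \eqref{e1}}
Define $\kappa_x$ by $\widehat{\kappa_x}=m_x$. Then $K_{x,y}=\kappa_x*\kappa_y$, and
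$|\kappa_y|$ is even because $m_y$ is real. Hence
$$
|K_{x,y}(t-s)|\leq\int_\R|\kappa_x(t-r)|\,|\kappa_y(s-r)|\,dr.
$$
Inserting this in \eqref{form} and dropping the restriction $s<t$, we obtain
\begin{equation}\label{fact}
|B_0(F,G)|\leq\|SF\|_{L^2(\R)}\|SG\|_{L^2(\R)},\qquad
SF(r)=\iint|\kappa_y(s-r)|\,|F(y,s)|\,dyds.
\end{equation}
We estimate $S$ with the help of the function
$$
H(y,t)=\jb{y}^{1-n}\big(1+t^2/\jb{y}^2\big)^{-1}.
$$
It has two properties. First, by Plancherel's theorem and \eqref{symb},
\begin{equation}\label{s1}
\int_\R\frac{|\kappa_y(t)|^2}{H(y,t)}\,dt
=\frac{\jb{y}^{n-1}}{2\pi}
\Big(\|m_y\|_{L^2}^2+\jb{y}^{-2}\|m_y'\|_{L^2}^2\Big)\lesssim1
\end{equation}
uniformly in $y$. Second, uniformly in $r$,
\begin{equation}\label{s2}
\iint H(y,s-r)\,v_1(y,s)\,dyds\lesssim\|w\|^p.
\end{equation}
To see this, divide $\R^{n+1}$ into the sets
$$
\{R\leq\jb{y}<2R,\ \ lR\leq s-r<(l+1)R\},\qquad R=1,2,4,\dots,\quad l\in\Z.
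$$
On such a set $H(y,s-r)\jb{y}^c\lesssim R^{c+1-n}(1+l^2)^{-1}$. Since
$R\leq(4R)^a$, the set lies in the product of the cube of side $4R$ centered at the
origin and an interval of length $(4R)^a$. So the integral of $w^p$ over it is at
most $\|w\|^p(4R)^{n+a-\beta p}$. The left side of \eqref{s2} is thus bounded by a
constant times
$$
\|w\|^p\sum_{R}R^{c+1+a-\beta p}\sum_{l\in\Z}\frac1{1+l^2},
$$
and the sum over $R$ converges by \eqref{bc}.

Finally, the Cauchy-Schwarz inequality and \eqref{s2} give
$$
SF(r)^2\lesssim\|w\|^p\iint\frac{|\kappa_y(s-r)|^2}{H(y,s-r)}\,
\frac{|F(y,s)|^2}{v_1(y,s)}\,dyds.
$$
Integrating in $r$ and using \eqref{s1}, we get
$\|SF\|_{L^2}^2\lesssim\|w\|^p\|F\|_{L^2(v_1^{-1})}^2$. With \eqref{fact}, this
proves \eqref{e1}, and hence Proposition \ref{loc}. \qed

\section{Proof of Theorem \ref{wp}}\label{sec5}

This is the perturbation argument of \cite{KoS2}. Duhamel's formula for
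\eqref{pot} is
\begin{equation}\label{duh}
u=U(t)f-iTF+iT(Vu).
\end{equation}
Take $w=|V|$ and note that $\|Vu\|_{L^2(w^{-1})}=\|u\|_{L^2(w)}$. By \eqref{inh},
the map $u\mapsto iT(Vu)$ has norm at most $C\mu\leq1/2$ on the radial functions in
$L^2(w)$. By \eqref{hom} and \eqref{inh}, the function $U(t)f-iTF$ belongs to this
space and has norm $\lesssim\mu^{1/2}N$. So \eqref{duh} has a unique solution
there, and it satisfies the first bound in \eqref{wpest}. The right side of
\eqref{duh} then defines $u$ on all of $\R^{n+1}$ as an element of $C_tL^2_x$, and
\eqref{energy} gives
$$
\sup_t\|u(\cdot,t)\|_{L^2}\lesssim N+\mu^{1/2}\|u\|_{L^2(w)}\lesssim N,
$$
which is the second bound. \qed

\end{document}
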